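\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\underline{o}}
\newcommand{\invlim}{\varprojlim}

\begin{document}
\title[Deciding homeomorphism of one-dimensional inverse limits]
{Deciding Homeomorphism of One-dimensional Inverse Limits, with Applications
to Substitution Tilings and Unstable Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be Markov surjections of wedges of circles. Barge, Jacklitch
and Vago proved that, when the branch points are distinguished, the inverse
limits of $f$ and $g$ are homeomorphic exactly when the associated
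substitutions are weakly equivalent. We classify these inverse limits with no
hypothesis on the branch point, and we prove that weak equivalence of arbitrary
substitutions is decidable. Consequently an algorithm decides whether two such
inverse limits are homeomorphic. It applies to substitution tiling spaces, to
flow equivalence of primitive substitution subshifts, and to one-dimensional
unstable manifolds.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}
Inverse limits of maps of wedges of circles serve as models for expanding
attractors \cite{W}, for substitution tiling spaces \cite{AP} and, after removal
of a point, for unstable manifolds of hyperbolic sets. Barge, Jacklitch and Vago
\cite{BJV} showed that weak equivalence of substitutions classifies these spaces
when the point over the branch point is topologically distinguished, and they
conjectured that this hypothesis can be dropped. Their theorem omits the spaces
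that are everywhere locally products. Also, weak equivalence asks for an
infinite commuting diagram, so the theorem gives no way of telling whether two
given spaces are homeomorphic. We settle both matters for the whole class of
maps considered in \cite{BJV}. Weak equivalence is decidable (Theorem
\ref{Tweak}). The conjecture is false as stated (Proposition \ref{Pex}), but it
becomes true when one substitution is replaced by a computable finite set of
substitutions. Hence homeomorphism is decidable (Theorem \ref{Tmain}). The maps
may fold and their matrices may be reducible.

The closest earlier work concerns tiling spaces of primitive aperiodic
substitutions. Barge and Diamond \cite{BD} obtained a complete invariant, again
a weak equivalence class, by moving the base point to the asymptotic composants.
We use their idea, and Proposition \ref{Pex} is only an explicit instance of what
their work leads one to expect. Barge and Swanson \cite{BS} showed that
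homeomorphic tiling spaces carry conjugate powers of their substitution
homeomorphisms. G\"ahler \cite{G} computes invariants from asymptotic composants,
Clark and Hunton \cite{CH} give a complete invariant for flow equivalence of
more general spaces, and Maloney and Rust \cite{MR} give cohomological invariants
without primitivity. Decidability is known for weak equivalence of primitive
matrices \cite{BJKR} and for conjugacy of minimal substitution subshifts
\cite{DL}. As far as we know, it was not known for weak equivalence of
substitutions or for homeomorphism, even in the primitive case.

As in rigidity theorems such as \cite{BS}, we renormalize an equivalence and
apply the pigeonhole principle. The work lies in obtaining bounds that do not
depend on the equivalence, and in handling three ways in which rigidity fails:
parts of the space may be rescaled independently, solenoids have many
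rescalings, and spirals may be twisted around circles. The first and third of
these resemble the disintegration of free group automorphisms in \cite{FH}. We
make no attempt to bound the running time. Applications are given in the last
section.

\section{Main Results}
Let $X_n$ be a wedge of $n$ oriented circles with branch point $o$. As in
\cite{BJV}, $\M$ is the set of piecewise monotone surjections $f:X_n\to X_n$,
$n\ge1$, that fix $o$, have no other critical value, and are constant on no
circle. We write $\oo=(o,o,\ldots)\in\invlim f$, and $\hat f$ for the shift
homeomorphism. The substitution $\chi_f$ on
$\A_n=\{a_1,\ldots,a_n,\bar a_1,\ldots,\bar a_n\}$ records the paths traced by
the images of the circles. Its matrix $A_f$ counts letters without regard to
bars.

For us an {\em alphabet} is a finite set with an involution $a\mapsto\bar a$,
where $\bar a=a$ is allowed. The bar extends to words, reversing their order. A
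{\em substitution} is a nonerasing morphism that commutes with the bar.
Substitutions $\chi$ on $A$ and $\psi$ on $B$ are {\em weakly equivalent},
$\chi\sim_w\psi$, if there are substitutions $\sigma_i:B^*\to A^*$,
$\tau_i:A^*\to B^*$ and positive integers $n_i,m_i$ with
$$\sigma_i\tau_i=\chi^{n_i},\qquad \tau_i\sigma_{i+1}=\psi^{m_i},\qquad
i=1,2,\ldots.$$
This is an equivalence relation, and $\chi\sim_w\chi^n$ and
$\alpha\gamma\sim_w\gamma\alpha$.

Let $\M^I$ consist of those $f\in\M$ for which no $\chi_f^k(a)$ contains a
{\em fold} $c\bar c$ and exactly two edge germs at $o$ are periodic. Put
$\M^*=\M\setminus\M^I$. A {\em matchbox} is a product of an arc and a compact
zero-dimensional set.

\begin{theorem}[\cite{BJV}]\label{Tbjv}
Let $f,g\in\M$.
\begin{itemize}
\item[$i)$] There is a homeomorphism $\invlim f\to\invlim g$ taking $\oo$ to
$\oo$ if and only if $\chi_f\sim_w\chi_g$.
\item[$ii)$] Every point of $\invlim f$ other than $\oo$ has a matchbox
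neighborhood, and $\oo$ has one if and only if $f\in\M^I$.
\end{itemize}
\end{theorem}

Part $i)$ is Theorem 1.5 and Lemma 1.15 of \cite{BJV}. Neither uses that $o$ is
distinguished, and the homeomorphisms built there preserve $\oo$. Part $ii)$ is
Lemmas 1.6--1.10 there, together with the usual local structure of the inverse
limit of an immersion \cite{W}. Conjecture 1.21 of \cite{BJV} asserts that the
base points in $i)$ can be ignored.

\begin{prop}\label{Pex}
Let $\chi_f(x)=axbba$ and $\chi_g(x)=aaxbb$ for $x\in\{a,b\}$. Then
$\invlim f\simeq\invlim g$ but $\chi_f\not\sim_w\chi_g$.
\end{prop}

\begin{proof}
Write $\chi=\chi_f$ and $\psi=\chi_g$. The words $\chi^l(a)$ and $\chi^l(b)$
differ in exactly one place, so $\chi$ is aperiodic. Both substitutions are
primitive and force their borders. Since $\psi(x)a=a\chi(x)$, they have the same
tiling space, and by \cite{AP} both inverse limits are homeomorphic to it.

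A weak equivalence would give an injective $\sigma$ with
$\sigma\psi^k=\chi^l\sigma'$ for arbitrarily large $k$ and $l$, where $\sigma'$
depends on $k,l$. Then $5^l$ divides $|\sigma(a)|-|\sigma(b)|$, so $\sigma(a)$ and
$\sigma(b)$ have a common length $u$. Their letters are all unbarred or all
barred, because $\sigma\psi(a)$ is a factor of an iterate of a letter under
$\chi$. Let $c$ be the length of their common prefix. The common prefix of
$\sigma\psi^k(a)$ and $\sigma\psi^k(b)$ has length $u(5^k-1)/2+c$. Computed from
$\chi^l\sigma'$, this length is $\epsilon(5^l-1)/4$ modulo $5^l$, with
$\epsilon=1$ or $3$. Letting $k,l\to\infty$ gives $2u-4c=\epsilon$, which is
impossible.
\end{proof}

We turn to deciding weak equivalence. The words $\chi^l(a)$ are the
{\em supertiles of level} $l$, and their factors are the {\em legal} words. The
bar exchanges left and right, so every statement below has a mirror image, which
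we use without comment.

Suppose that each letter $a$ occurs in $\chi(a)$, and that $\chi^2(a)$ and
$\chi(a)$ contain the same letters. Write $c\le a$ if $c$ occurs in $\chi(a)$.
The classes of this preorder are the {\em strata}. A stratum is {\em thin} if it
is a single letter that occurs once in its own image, and {\em thick} otherwise.
A letter is {\em fixed} if $\chi(a)=a$, and {\em growing} otherwise. A thin
growing letter is {\em linear} if all other letters below it are fixed. The
remaining growing letters are called {\em higher}. A letter is {\em exponential}
if it lies in or above a thick stratum.

Let $\Gamma$ be the free group on the fixed letters (here $\bar c$ is a
generator, not $c^{-1}$). Let $M$ be the free product of $\Gamma$ with the free
monoid on the growing letters. Then $\chi$ acts on $M$, and elements of
$A^*\subset M$ are called {\em positive}. An element $w\in M\setminus\Gamma$ is
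uniquely $x[w]y$, where $x,y\in\Gamma$ and $[w]$ begins and ends with growing
letters. For growing $a$ write $\chi(a)=p_a[\chi(a)]s_a$, and let $\ell(a)$ be
the last letter of $[\chi(a)]$. Let $\pi_a$ be the primitive root of $s_a$, with
$\pi_a=1$ if $s_a=1$. We call $\chi$ {\em reduced} if
\begin{itemize}
\item[N1)] it is as above, and each letter of a thick stratum occurs at least
three times in the image of each letter of that stratum;
\item[N2)] $\ell(\ell(a))=\ell(a)$ and $s_{\ell(a)}=s_a$ for all growing $a$;
\item[N3)] $\chi$ is injective on $M$ and on right-infinite words over $A$.
\end{itemize}
Powers of a reduced substitution are reduced. The letters $\ell(a)$ are the
{\em right end letters}, and their bars are the {\em left end letters}.

The next proof is a symmetric form of the simplification of morphisms in
\cite{ER}; compare \cite{BPR}.

\begin{lemma}\label{Lred}
From any substitution one can compute a weakly equivalent reduced one.
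\end{lemma}

\begin{proof}
Pass to a power for which $\chi^2(a)$ and $\chi(a)$ always contain the same
letters, and for which the map sending a letter with unbounded iterates to the
last such letter of its image is idempotent. If $\chi$ factors as $\alpha\gamma$
through a smaller alphabet (a finite search), replace it by $\gamma\alpha$ and
start again. Eventually there is no such factorization.

Suppose that $z$ does not occur in $\chi(z)$. Let $D$ consist of $z$, $\bar z$ and
the letters of their images. Then $\chi$ is obtained by first substituting the
letters in $D$ and then substituting those outside $D$. The intermediate words
omit $z$ and $\bar z$, a contradiction. So every letter occurs in its own image.

Write $\chi=\tilde\chi\beta$, where $\tilde\chi(a)=[\chi(a)]$ and
$\beta(a)=p_aas_a$ for growing $a$, and both maps fix the fixed letters. Call a
submonoid of $A^*$ {\em rigid} if each right-infinite and each left-infinite word
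has at most one factorization over its minimal generating set. An intersection
of rigid submonoids is rigid: if two factorizations begin with generators $z$
and $zv$, then $v$ lies in each of the submonoids and so is empty. Let $Y$ be the
minimal generating set of the smallest rigid submonoid containing
$\tilde\chi(A)$. Then $\bar Y=Y$. Each $y\in Y$ is the first $Y$-factor of some
$\tilde\chi(a)$, since otherwise $(Y\setminus\{y\})y^*$ would generate a smaller
such submonoid. If $\tilde\chi$ identified two right-infinite words, then two
letters would have the same first factor. This would give $|Y|<|A|$ and a
forbidden factorization of $\chi$. So $\tilde\chi$ is injective on infinite words,
and hence on $A^*$.

Now let $\tilde\chi(w)=\tilde\chi(w')$ in $M$. Cut this element at the gaps
between consecutive growing letters at which both factorizations have a cut.
Any other gap lies inside some $\tilde\chi(a)$, so it is filled by a positive
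word. Thus the pieces come from positive parts of $w$ and $w'$, and these agree.
So $\tilde\chi$ is injective on $M$. The map $\beta$ is an automorphism of $M$
and is injective on infinite words. Therefore $\beta\tilde\chi$ satisfies N2)
and N3). It has the same preorder as $\chi$, and a power of it is reduced.
\end{proof}

Let $\chi$ be reduced. A {\em junction} of a word consists of two consecutive
growing letters, which {\em flank} it, and the element of $\Gamma$ between them,
its {\em label}. The image of a junction $axa'$ under a morphism is the junction
between the images of $a$ and $a'$. By N2), its image under $\chi^n$, $n\ge1$, has
label $s_a^nxp_{a'}^n$ and is flanked by end letters that do not depend on $n$. A
junction $axa'$ flanked by end letters is {\em stretching} if $s_ap_{a'}\ne1$. A
junction of $\chi^L(w)$ has {\em level at least} $j$, where $j\le L$, if it is the
image of a junction of $\chi^{L-j}(w)$.

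Let $\psi$ be a second reduced substitution, on $B$, with monoid $N$. A
{\em matching} $\phi$ is an order isomorphism from the strata of $\psi$ to those
of $\chi$ that commutes with the bar and preserves thinness. We use it to
identify the fixed letters. A morphism $\rho:N\to M$ is {\em admissible} if it
commutes with the bar, is the identity on $\Gamma$, and satisfies the following
for each growing $b$.
\begin{itemize}
\item[A1)] The growing letters of $\rho(b)$ lie in or below $\phi(b)$. At least
one lies in $\phi(b)$, and exactly one does if $b$ is thin.
\item[A2)] If $\rho(b)$ ends in $ay$, with $a$ growing and $y\in\Gamma$, then
either $s_a=s_b=y=1$, or $s_a,s_b\ne1$ and $y\pi_by^{-1}=\pi_a$.
\end{itemize}
If $\rho$ is admissible, so are $\rho\psi$, $\chi\rho$ and, when it is defined,
$\chi^{-1}\rho$.

\begin{lemma}\label{Lmatch}
A weak equivalence $\sigma_i,\tau_i$ of reduced substitutions induces a matching
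$\phi$. For $i\ge3$, $\sigma_i$ is injective on $N$ and satisfies A1), and taking
the last growing letter of $\sigma_i(b)$ defines a bijection between the right
end letters of $\psi$ and those of $\chi$. Moreover $\sigma=\sigma_3\psi$ is
admissible. The corresponding statements hold for the $\tau_i$.
\end{lemma}

\begin{proof}
Let $\langle w\rangle$ be the set of letters below some letter of $w$. From
$\sigma_i\psi^{m_i}=\chi^{n_i}\sigma_{i+1}$ we get
$\langle\sigma_{i+1}(b)\rangle=\bigcup_{c\le b}\langle\sigma_i(c)\rangle$. So for
$i\ge2$ the set $\langle\sigma_i(b)\rangle$ is independent of $i$ and increasing
in $b$. The same holds for $\tau_i$. Thus $\sigma_i$ and $\tau_i$ induce mutually
inverse isomorphisms between the lattices of downward closed sets, and so an
order isomorphism of strata. Counting the letters of one stratum in
$\sigma_i\tau_i$ and $\tau_i\sigma_{i+1}$ shows that thinness is preserved, and
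gives A1). Injectivity follows from $\tau_{i-1}\sigma_i=\psi^{m_{i-1}}$. The maps
``last growing letter of the image'' compose as the substitutions do, which
gives the bijection.

Let $b$ be a right end letter and let $\sigma_3(b)$ end in $ay$. The word
$\sigma_3\psi^k(b)$ ends in $ays_b^k$. It lies in $\chi^l(A^*)$, with
$l\to\infty$ as $k\to\infty$, so $ys_b^k$ begins with $s_a^l$. If $s_a\ne1$, then
$ys_b^\infty=s_a^\infty$, which gives A2). If $s_a=1$, then $\chi^l(a)$ ends in
$a$. For large $l$ this word lies in $\sigma_3\psi(B^*)$, so the bijection shows
that $y=s_b=1$. Thus A2) holds for end letters, and by N2) it holds for
$\sigma_3\psi$ and all letters.
\end{proof}

Whenever $\chi\sim_w\psi$, the symbol $\sigma$ will denote this substitution. The
chains $\sigma\psi^k(B^*)$ and $\chi^l(A^*)$ are {\em cofinal}: each member of
either chain contains a member of the other.

We make one more normalization. For each maximal thin higher letter $a$, with
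$\chi(a)=vav'$, replace $a$ by two letters with $\chi(a_-)=va_-$ and
$\chi(a_+)=a_+v'$, where $\overline{a_\pm}=(\bar a)_\mp$. The new letters occur
only in their own images and so mark the positions of these images. Hence N3)
persists, and a power of the new substitution is reduced. Do the same for $\psi$.

In a weak equivalence, $\sigma_i(b)=waw'$ splits into $wa_-$ and $a_+w'$.
Conversely, take a weak equivalence of the split substitutions that matches each
pair $b_\pm$ with a pair $a_\pm$. Since $\sigma_i\tau_i(a_+)$ begins with $a_+$,
A1) shows that $\tau_i(a_+)$ begins with $b_+$ and that $\sigma_i(b_+)$ begins
with $a_+$. So the halves can be rejoined. It is therefore enough to decide
whether there is a weak equivalence inducing a {\em given} matching $\phi$,
assuming that each maximal thin higher letter is a {\em half-line}, meaning that
it begins or ends its own image. By the argument just given, if $a$ begins
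$\chi(a)$ and $\phi(b)=a$, then $b$ begins $\psi(b)$ and $a$ begins $\sigma(b)$.

A {\em block} is a class of higher letters under the equivalence relation
generated by $\le$ and the bar. For a block $\K$ of $\psi$, let $N_\K$ be
generated by $\Gamma$ and the letters in or below $\K$. Define $M_\K$ from
$\phi(\K)$ in the same way. Different blocks share only linear and fixed letters.
An admissible $\rho:N_\K\to M_\K$ is an {\em equivalence on} $\K$ if it is
injective and the chains $\rho\psi^k(N_\K)$ and $\chi^l(M_\K)$ are cofinal.

\begin{lemma}\label{Lglue}
There is a weak equivalence inducing $\phi$ if and only if some admissible
$\rho:N\to M$ is an equivalence on every block.
\end{lemma}

\begin{proof}
For necessity take $\rho=\sigma$. Conversely, $\chi$, $\psi$ and $\rho$ are
invertible on the submonoids generated by $\Gamma$ and the linear letters. So the
morphisms $\chi^{-l}\rho\psi^k$ for $k\gg l$, and $(\rho\psi^k)^{-1}\chi^l$ for
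$l\gg k$, are defined block by block and agree on shared letters. Choosing
exponents alternately gives the required identities. It remains to make these
morphisms positive.

Morphisms $\rho'$ of the first kind satisfy A2). So do those of the second kind,
as one sees by comparing the ends of the two sides of
$\rho'\theta(a)=\chi^n(a)$. By symmetry it suffices to show that $\rho'\psi^j$ is
positive for large $j$. There are $\theta,\rho''$ with
$\rho'\psi^j\theta=\chi^n$ and $\theta\rho''=\psi^m$. Each growing letter $b$
therefore occurs in some $\theta(a)$, so $[\rho'\psi^j(b)]$ is a factor of
$\chi^n(a)$ and is positive. The word $\rho'\psi^j(b)$ ends in $ays_b^j$, where
$ay$ ends $\rho'(\ell(b))$. By A2), either this final label is trivial, or
$y\in\pi_a^{\Z}y_0$ with $y_0$ positive and $y_0\pi_b=\pi_ay_0$. In both cases it
is positive for large $j$.
\end{proof}

From now on $O(1)$ denotes a quantity bounded by a constant {\em computable from
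$\chi$ and $\psi$ alone}. The meaning of ``$k$ is large'' may depend on $\sigma$.
We will use the following consequence of cutting a word at its junctions of
highest level.
\begin{equation}\label{Edec}
\begin{minipage}{.85\textwidth}
A factor of $\chi^l(a)$ whose growing letters are $\le H$ is a concatenation of
$O(1)$ supertiles of each level $j\le l$, of letters that are fixed or $\le H$.
\end{minipage}
\end{equation}

The solenoidal parts of the space need separate treatment. Call a thick stratum
{\em periodic} if its supertiles are factors of a single periodic word.

\begin{lemma}\label{Lper}
A stratum $H$ is periodic if and only if there is a cyclic word
$P=c_1w_1\cdots c_hw_h$, with $c_1,\ldots,c_h$ the distinct letters of $H$ and
the $w_i$ words in fixed letters, such that
$\chi(c_i)=(c_iw_i\cdots c_{i-1}w_{i-1})^{e_i}c_i$ with $e_i\ge1$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Let $H$ be periodic with primitive period $P$. Letters of
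$H$ recur with bounded gaps, so the other letters below $H$ are fixed and
$p_c=s_c=1$ for $c\in H$. The substitution acts on the junctions of the cyclic
word $P$. If two of them had the same image, they would cut a rotation of $P$ into
words $v,v'$ whose images are powers of one word. Then $vv'=v'v$ by N3), contrary
to primitivity. So the action is a permutation. For large $n$, the $n$th image
of a junction preceding $c$ is determined by the word $\chi^{n-1}(c')$ that
follows it, where $c'$ is the first letter of $\chi(c)$. This image therefore
depends only on $c$, and not on $n$. So the permutation is the identity and the
growing letters of $P$ are distinct.
\end{proof}

For such $H$ put $d=1+\sum e_i$. Define a length by $\|c_i\|=e_i/(d-1)$, with
fixed letters having length $0$. Then $\|P\|=1$ and $\|\chi(w)\|=d\|w\|$. The
junctions $c_iw_ic_{i+1}$ are called {\em regular}. A {\em run} in a word is a
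maximal factor of it that is a factor of $P^\infty$ and begins and ends in $H$. A
run is {\em closed} if the word has a growing letter on each side of it.

For growing $x\notin H$ write $\chi(x)=\cdots\ell_H(x)v_x$, where $\ell_H(x)$ is
the last growing letter not in $H$. Passing to powers, we assume that all the
maps $\ell_H$, for $\chi$ and for $\psi$, are idempotent. For a regular junction
$J$, let $\lambda(J)$ be the length of the part of its run to the left of $J$,
increased by $\|v_x\|/(d-1)$ if the growing letter preceding the run is
$x\notin H$. The {\em size} of the run is the sum of $\lambda(J)$ and its mirror
image on the right.

\begin{lemma}\label{Lrun}
\begin{itemize}
\item[$i)$] Let $J_n$ be the $n$th image of a junction of any word, and let $J_1$
be regular. For $n\ge4$, the junction at the left end of the run of $J_n$, if
there is one, has fixed flanking letters, and has a fixed label unless it is
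stretching. Also $\lambda(J_n)\in\frac1{d-1}\Z$ and
$\lambda(J_{n+1})=d\lambda(J_n)$.
\item[$ii)$] There is $C=O(1)$ such that a regular junction $J$ of $\chi^L(w)$ has
level at least $j$, provided $j+4\le L$, its run extends at least $Cd^j$ on each
side, and $\lambda(J)\in\frac{d^j}{d-1}\Z$.
\item[$iii)$] Every sufficiently long closed run in a legal word has size
$\alpha d^n$, with $\alpha\in\frac1{d-1}\Z$ and $0<\alpha=O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
$i)$ Let $x$ be the growing letter preceding the run of $J_n$. If $x$ is absent or
is a right end letter, then the image of the run does not extend to the left, and
this situation persists. Otherwise the next run is preceded either by a right
end letter or by $e=\ell_H(x)$. Since $\ell_H(e)=e$, by $n=4$ we have reached
either the first situation or one in which every step adjoins $v_e$ on the left.
In the latter case $v_e$ consists of whole periods. The correction term in
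$\lambda$ was chosen so that the formula then holds.

$ii)$ By (\ref{Edec}), the run contains a junction of level at least $j+4$ on each
side of $J$. Between these, consider the junctions of level at least $j$ with the
same flanking letters as $J$. By $i)$ they have $\lambda=d^j\theta$, where
$\theta$ takes all values in the relevant interval of a coset of $\Z$ in
$\frac1{d-1}\Z$. Their values of $\lambda$ are congruent to $\lambda(J)$ modulo
$1$. As $d\equiv1$ modulo $d-1$, the number $\lambda(J)/d^j$ is one of these
$\theta$.

$iii)$ Place the word in a supertile, and let $j$ be the highest level of a
junction in the run. At level $j-4$ the corresponding run has size $O(1)$. Now
apply $i)$ on both sides.
\end{proof}

\begin{lemma}\label{Lslope}
Suppose $\chi\sim_w\psi$, and let $H'$ be a periodic stratum of $\psi$ with data
$P',d'$. Then $H=\phi(H')$ is periodic, $d$ and $d'$ have the same prime divisors,
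and $u=\|\sigma(P')\|$ is an integer dividing a power of $d$. A junction flanked
by end letters is regular if and only if its image under $\sigma$ is. Closed runs
are mapped into closed runs, and $\lambda(\sigma J)=u\lambda(J)$ for every regular
junction $J$ of level at least $4$.
\end{lemma}

\begin{proof}
Every supertile of $H$ is a factor of some $\sigma\psi^k(b)$, $b\in H'$. So $H$ is
periodic and $\sigma(P')$ is a rotation of $P^u$. Regular junctions go to regular
junctions. The converse follows from the bijection of end letters, since a
regular junction is determined by either of its letters. Cofinality gives
$d^l\mid ud'^k$ for $k\gg l$, so each prime of $d$ divides $d'$. The converse
holds by symmetry. Writing $\chi^n=\sigma\tau$ gives $u\mid d^n$.

If $x$ precedes a run, then either $\sigma(x)$ contains a growing letter outside
$H$, or $x\in H'$ and the image of the junction after $x$ is not regular. So the
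image of the run does not extend past $\sigma(x)$, and closed runs stay closed.
Let $J_n=\psi^nJ$. By Lemma \ref{Lrun} $i)$, the extension into $\sigma(x)$ is the
same for all $n$; it is empty if the junction after $x$ is stretching. The
numbers $\lambda(J_n)$ differ by whole periods. Hence
$\lambda(\sigma J_n)-u\lambda(J_n)$ is independent of $n$. By Lemma \ref{Lrun}
$i)$ and cofinality, for large $n$ the numerators of both terms are divisible by
any given power of $d$, and the denominators are prime to $d$. So the difference
is zero.
\end{proof}

Call a periodic stratum $H$, and its block, {\em free} if no legal word contains a
closed run of $H$. Suppose that $H$ is free and that $a\notin H$ is a maximal
letter above $H$. If $a$ were thick, $\chi^2(a)$ would contain a closed run. So
$a$ is a half-line, say $\chi(a)=av$. The first run of $av\chi(v)$ is not closed,
so $v\chi(v)\chi^2(v)\cdots$ is a factor of $P^\infty$. Thus a free block consists
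of $H$, $\bar H$ and half-lines of this kind. Conversely, every such block is
free. Freeness can therefore be tested, and by Lemma \ref{Lslope} it is preserved
by weak equivalence.

\begin{lemma}\label{Lfree}
For a free block $\K$, one can decide whether the restrictions of $\chi$ and
$\psi$ to the letters generating $M_\K$ and $N_\K$ have a weak equivalence
inducing $\phi$.
\end{lemma}

\begin{proof}
We may assume that $\phi(\K)$ is free. Lay $P$ around $\mathbb R/\Z$, with $c_i$
an arc of length $\|c_i\|$. The regular junctions become labelled {\em marks}, one
of which we place at $0$. If $\chi(a)=av$ is a half-line over $H$, put
$\|a\|=\|v\|/(d-1)$, so that $\|\chi(a)\|=d\|a\|$. Regard $a$ as an arc of this
length ending at the mark where $v$ starts, and call its other end its
{\em origin}. Treat half-lines $\chi(a)=va$ symmetrically. All marks and origins
lie in $\frac1{d-1}\Z$. If $\bar H=H$, the bar is a reflection of the circle. Do
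the same for $\psi$.

We claim that the weak equivalence exists if and only if $d$ and $d'$ have the
same primes, corresponding half-lines point the same way, and there is a map
$x\mapsto ux+t$, with $u$ a positive divisor of a power of $d$, that
\begin{itemize}
\item carries marks bijectively to marks with the same labels,
\item carries the origin of each half-line $b$ to that of $\phi(b)$, and
\item commutes with the reflections, if there are any.
\end{itemize}
This is a finite condition, since only $u$ modulo $d'-1$ matters.

Suppose that $\sigma$ exists, and let $b$ be a letter of $H'$ or a half-line over
it. The word $\psi^k(b)$ is $b$ extended by whole periods. So
$\|\sigma\psi^k(b)\|-u\|\psi^k(b)\|$ is independent of $k$, and it vanishes as in
Lemma \ref{Lslope}. Thus $\|\sigma(b)\|=u\|b\|$, and $\sigma$ induces the required
affine map.

Conversely, multiplying $u$ by a power of $d'$, we may take it as large as we
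like. Send each letter to the word spelled by the image of its arc, and extend
over $\bar H$ by the bar. This defines a substitution. Composition of such
substitutions corresponds to composition of affine maps, and $\chi^n$ corresponds
to $x\mapsto d^nx$. Let $\theta$ be a difference of two marks or origins of
$\psi$. Then $u\theta\in\frac1{d-1}\Z$, and $u$ is prime to the denominator of
$\theta$, so $d\theta\equiv\theta$ modulo $1$. Hence, for large $n$, an affine map
of slope $d^n/u$ inverts the given one on marks and origins, and it has the same
properties with $\chi$ and $\psi$ interchanged. Continuing in this way gives a
weak equivalence.
\end{proof}

Until Theorem \ref{Tweak} we assume that $\chi\sim_w\psi$. We next show that
$\sigma$ shifts levels by nearly the same amount throughout a block. Levels are
measured by two kinds of {\em gauge} $\delta$. Each has a function $\nu_\delta$ on
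words, which does not increase on passing to a factor, and two sequences
$g_\delta$ and $g'_\delta$.

A gauge of the first kind is a thick stratum $H=\phi(H')$. Write $|w|_H$ for the
number of letters of $w$ in $H$. Let $\nu_H(W)$ be the maximum of $\log|w|_H$ over
the factors $w$ of $W$ whose growing letters are $\le H$, and put
$$g_H(l)=\log\sum_{a\in H}|\chi^l(a)|_H,\qquad
g'_H(k)=\log\sum_{b\in H'}|\sigma\psi^k(b)|_H.$$

A gauge of the second kind is a pair $\delta=(a,a')$ of a right and a left end
letter with $s_ap_{a'}\ne1$. Let $\nu_\delta(W)$ be the greatest length of the
label of a junction of $W$ flanked by $a,a'$. Let $b,b'$ be the corresponding end
letters of $\psi$, so that $\sigma(b)$ ends in some $ay$ and $\sigma(b')$ begins
with some $xa'$. Put
$$g_\delta(l)=l|s_ap_{a'}|,\qquad g'_\delta(k)=k|s_bp_{b'}|+|yx|.$$

By N1) and A2), all these sequences have increments between $1$ and $O(1)$. A
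letter $a$ {\em carries} $\delta$ if $\nu_\delta$ is unbounded on its supertiles.
If it does, and $a\in\phi(b)$, then for large $l$ and $k$
\begin{equation}\label{Egauge}
\nu_\delta(\chi^l(a))=g_\delta(l)+O(1),\qquad
\nu_\delta(\sigma\psi^k(b))=g'_\delta(k)+O(1).
\end{equation}
For the first kind, the lower bounds follow from N1). The upper bounds follow by
summing a geometric series in (\ref{Edec}), applied to $\chi$ and to $\psi$. For
the second kind, a junction of level exactly $j\ge1$ in a supertile has label
$s^jxp^j$ with $|x|=O(1)$. If junctions of the given kind occur at all with
positive level, then by N1) one of level $l-O(1)$ occurs in $\chi^l(a)$; the same
holds for $\psi$. In both cases the remaining contributions from inside the words
$\sigma(c)$ are bounded independently of $k$, so they are negligible for large
$k$.

For a maximal letter $b$ of a block we consider the words
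\begin{equation}\label{EW}
W=\sigma\psi^K(b)=\chi^L(w),\qquad K\gg L\gg k.
\end{equation}
Here $w$ is legal. Indeed, a high supertile of $\phi(b)$ has the form
$\sigma\psi^K(w')$ with $b$ in $w'$, and $\chi$ is injective.

\begin{lemma}\label{Lsync}
For each block $\K$ there is a function $l(k)$ such that, for large $k$:
\begin{itemize}
\item[$i)$] $g_\delta(l(k))=g'_\delta(k)+O(1)$ for every gauge carried by a letter
of $\phi(\K)$;
\item[$ii)$] for each maximal $b\in\K$, some level $k$ supertile $\psi^k(b)$ of
$\psi^K(b)$ has its image in $W$ contained in a supertile of level $l(k)+O(1)$.
\end{itemize}
In particular $l(k+1)=l(k)+O(1)$.
\end{lemma}

\begin{proof}
For maximal $b$, let $l=l_b(k)$ be the largest integer such that
$\sigma\psi^{k+1}(b)$ has a factor $\chi^l(a)$ with $a\in\phi(b)$. We claim that
some copy of $\sigma\psi^k(b)$, placed as in $ii)$, lies in a level $l+1$
supertile of a letter of $\phi(b)$. For a half-line, all the words concerned are
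prefixes (or suffixes) of $W$, and the claim is clear. If $b$ is thick, a copy of
$\sigma\psi^{k+1}(b)$ contains three copies of $\sigma\psi^k(b)$. Take a letter of
$\phi(b)$ in the middle copy. The level $l+1$ supertile containing it is that of
a letter of $\phi(b)$. It is not contained in $\sigma\psi^{k+1}(b)$, so it covers
the first or the third copy.

By the claim and (\ref{Egauge}), $g_\delta(l_b(k))=g'_\delta(k)+O(1)$ for every
gauge carried by $\phi(b)$. Thus $l_b(k)=l_{b'}(k)+O(1)$ whenever $\phi(b)$ and
$\phi(b')$ carry a common gauge. Also $l_{\bar b}=l_b$.

Every higher letter $c$ carries a gauge. This is clear if $c$ is exponential.
Otherwise $\chi^2(c)$ contains two copies of some linear letter, and one of them
adjoins a junction whose images are stretching. So two maximal letters above a
common higher letter share a gauge. By the definition of a block, all the $l_b$
agree up to $O(1)$, and we may take any one of them as $l$.
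\end{proof}

We will need the recognizability theorem of \cite{BSTY} (see also \cite{BPR}).
Let $\Omega$ be the set of bi-infinite words all of whose factors are legal. The
theorem says that an aperiodic word has at most one decomposition into level one
supertiles that comes from a word of $\Omega$.

\begin{lemma}\label{Llevel}
Suppose that $\K$ is not free and $k$ is large. If a junction $J$ of $\psi^K(b)$
has level at least $k+4$, then the junction $\sigma J$ of the word $W$ in
(\ref{EW}) has level at least $l(k)-O(1)$.
\end{lemma}

\begin{proof}
{\em Case 1: $J$ is stretching.} Here level at least $k$ is enough. The label of
$\sigma J$ has length at least $g'_\delta(k)$, for a gauge $\delta$ carried by
$\phi(b)$. If $\sigma J$ has level exactly $j<L$, this length is
$g_\delta(j)+O(1)$. Now apply Lemma \ref{Lsync} $i)$.

{\em Case 2: $J$ is regular}, in a periodic stratum $H'$. Fix a closed run of $H'$
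in a legal word; one can be found by search. By Lemma \ref{Lrun} $i)$, its $k$th
image lies in a closed run of size $\alpha'd'^k$, for a computable $\alpha'$. By
Lemma \ref{Lslope} and Lemma \ref{Lrun} $iii)$, $u\alpha'd'^k=\alpha d^n$. So
$ud'^k/d^n$ lies in a computable finite set. Since
$g'_H(k)=\log(ud'^k)+O(1)$ and $g_H(l)=l\log d+O(1)$, Lemma \ref{Lsync} gives
$n=l(k)+O(1)$. Hence $d^j$ divides $ud'^k$ for all $j\le l(k)-O(1)$. Now
$$\lambda(\sigma J)=u\lambda(J)\in\frac{ud'^k}{d'-1}\Z,$$
and $d'-1$ is prime to $d$. The run of $\sigma J$ contains a word
$\sigma\psi^k(c)$, $c\in H'$, on each side of $\sigma J$, and such a word has
length at least $d^{\,l(k)-O(1)}$. In particular the run contains a junction of
level at least $4$, so $\lambda(\sigma J)\in\frac1{d-1}\Z$. Lemma \ref{Lrun} $ii)$
applies.

{\em Case 3: $J=e_-xe_+$ is neither stretching nor regular.} Then
$\sigma J=a_-xa_+$ is also neither, by A2) and Lemma \ref{Lslope}. The word
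$z=\chi^\infty(a_-)\,x\,\chi^\infty(a_+)$ lies in $\Omega$ and is fixed by $\chi$.
It is aperiodic, since otherwise $a_+$ would lie in a periodic stratum and
$\sigma J$ would be regular. By recognizability and compactness there is an $m$
with the following property. If $v$ is legal and a junction of $\chi(v)$ agrees
with the center of $z$ for $m$ letters on each side, then that junction has level
at least one. For a given $m$ this is a finite check, and there are finitely many
$z$, so $m=O(1)$.

Suppose that $\sigma J$ has level exactly $j\le l(k)-C$. We show that, for a
suitable $C=O(1)$, the corresponding junction of $\chi^{L-j}(w)$ agrees with the
center of $z$ for $m$ letters on each side. This contradicts the choice of $j$. By
symmetry we look only at the word $v$ to the right of that junction.

First let $e_+$ be exponential. The word $\chi^j(v)$ begins with
$\sigma\psi^k(e_+)$, which is a prefix of $\chi^\infty(a_+)$. Apply
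(\ref{Egauge}) and Lemma \ref{Lsync} to a thick stratum below $a_+$. They show
that this prefix begins with $\chi^{l'}(a_+)$, where $l'=l(k)-O(1)$. By N3) and
compactness there is a computable $\Delta$ such that, whenever $\chi(v')$ is a
prefix of $\chi(v'')$, the word $v'$ with its last $\Delta$ letters removed is a
prefix of $v''$. Let $t_i$ be the number of exponential letters of
$\chi^{l'-j+i}(a_+)$ outside its common prefix with $\chi^i(v)$. Then $t_j=0$. The
image of an exponential letter contains at least two exponential letters, so
$t_{i-1}\le t_i/2+1+\Delta$. Hence $t_0\le2\Delta+2$. Since $\chi^{l'-j}(a_+)$ has
at least $2^{l'-j}$ exponential letters, we get the required agreement.

Now suppose that $e_+$ is not exponential. We compare $J$ with its image $J^*$ in
$\psi^{2K}(b)$. The junction $\sigma J^*$ has level at least $L$, so at level $j$
it is followed by a long prefix of $\chi^\infty(a_+)$. At level $k$, both $J$ and
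$J^*$ are followed by $\psi(e_+)$. This word contains a linear letter $c$, and
$s_c\ne1$ or $p_c\ne1$. Let $J_1$ and $J_1^*$ be the images under $\psi^k$ of the
junctions adjoining $c$ on the corresponding side. (The right end of the whole
word counts as a junction of the top level.) By Case 1, $\sigma J_1$ and
$\sigma J_1^*$ have level at least $j+m$. The word between $\sigma J$ and
$\sigma J_1$ is the same as the word between $\sigma J^*$ and $\sigma J_1^*$. By
N3), the corresponding words at level $j$ are also the same. If $s_c\ne1$, both
continue with $s^m$ for the same $s\ne1$. If we used $p_c\ne1$, then the chosen
junction is interior to $\psi(e_+)$, because $p_{e_+}=1$. In that case the two
labels at level $j$ are equal and have length at least $m$. Either way we get the
required agreement.
\end{proof}

A {\em twist} is an automorphism $T$ of $N_\K$ that commutes with the bar, fixes
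$\Gamma$, and has $T(b)=x_bby_b$ with $y_b\in\pi_b^{\Z}$. A {\em certificate} for
$\K$ consists of an injective admissible $\rho:N_\K\to M_\K$, a twist $T$ and
integers $q,r\ge1$ such that
\begin{equation}\label{Ecert}
\rho\psi^q=\chi^r\rho T,\qquad T\psi=\psi T,\qquad
\chi^n(M_\K)\subset\rho(N_\K)\ \text{ for some }n.
\end{equation}
Then $\rho\psi^{qj}(N_\K)=\chi^{rj}\rho(N_\K)$ lies between $\chi^{rj+n}(M_\K)$
and $\chi^{rj}(M_\K)$ for all $j$. So $\rho$ is an equivalence on $\K$.

\begin{prop}\label{Pcert}
If $\K$ is not free, there is a certificate for $\K$ such that $q=O(1)$, each
$[\rho(b)]$ is a factor of a supertile of level $O(1)$, and
$\sigma\psi^k=\chi^l\rho$ on $N_\K$ for some $k,l\ge0$.
\end{prop}

\begin{proof}
Let $k$ be large. By Lemma \ref{Llevel} there is $l_k=l(k)-O(1)$ such that, in the
words (\ref{EW}), $\sigma$ takes junctions of level at least $k$ to junctions of
level at least $l_k$. Every letter in or below $\K$ occurs at level $k$ in one of
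these words. So $\rho_k=\chi^{-l_k}\sigma\psi^k$ is defined on $N_\K$, and it is
injective and admissible. For maximal $b$, Lemma \ref{Lsync} $ii)$ with $k+3$ in
place of $k$, together with N3), shows that $[\rho_k\psi^3(b)]$ is a factor of a
supertile of level $O(1)$. Hence so are the words $[\rho_k\psi^j(c)]$, for all
growing $c\le b$ and $j=0,1,2$.

This list of words has $O(1)$ possible values. So it is the same for some large
$k<k'$ with $q=k'-k=O(1)$. By A2), $\rho_{k'}=\rho_kT_0$ for a twist $T_0$. By
injectivity, $[T_0\psi^j(c)]=[\psi^j(c)]$ for $j=1,2$. We also have
$\chi^{l_k}\rho_k\psi^q=\chi^{l_{k'}}\rho_kT_0$, and counting growing letters
shows that $r=l_{k'}-l_k$ is positive.

Let $T$ be the twist whose right label at $c$ is that of $T_0$ at $\ell(c)$. The
equality for $j=1$ gives $T_0\psi=\psi T$. The equality for $j=2$ and N3) then
give $[T\psi(c)]=[\psi(c)]$. Since $\ell$ is idempotent, this gives
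$T\psi=\psi T$. So $\rho=\rho_k\psi$ satisfies the first two conditions of
(\ref{Ecert}), and the third follows from cofinality.
\end{proof}

\begin{theorem}\label{Tweak}
There is an algorithm that decides whether two substitutions are weakly
equivalent. For reduced substitutions it also decides which matchings are
induced by weak equivalences.
\end{theorem}

\begin{proof}
Normalize the substitutions as above and fix a matching $\phi$. Test the free
blocks by Lemma \ref{Lfree}. These have no linear letters below them, so they
are independent of the other blocks. We claim that, if they pass the test, a weak
equivalence inducing $\phi$ exists if and only if there are
\begin{itemize}
\item an admissible map $\rho_0$ on the linear and fixed letters,
\item for each block $\K$ that is not free, a certificate with morphism $\rho_\K$
obeying the bounds of Proposition \ref{Pcert}, and
\item integers $k_\K,l_\K\ge0$ with $\chi^{l_\K}\rho_\K=\rho_0\psi^{k_\K}$ on the
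linear letters below $\K$.
\end{itemize}
Necessity is Proposition \ref{Pcert}. For sufficiency, choose $k\ge\max k_\K$. Use
$\rho_0\psi^k$ on the linear letters and $\chi^{l_\K}\rho_\K\psi^{k-k_\K}$ on
$\K$. On the free blocks use the maps given by Lemmas \ref{Lfree} and
\ref{Lmatch}. Then apply Lemma \ref{Lglue}.

It remains to decide whether such data exist. There are finitely many choices for
the $q$'s and the words $[\rho_\K(b)]$, and they determine the $r$'s by a count of
growing letters. Fix one choice that respects the bar and A1). As in Lemma
\ref{Lred}, $\rho_\K$ is injective if and only if the words $[\rho_\K(b)]$ and the
fixed letters form a code, and this is decidable. The last condition of
(\ref{Ecert}) asks whether, for some $n$, the words $\chi^n(a)$ all lie in the
regular language generated by this code. This is decidable because their images
in the syntactic monoid form a computable, eventually periodic sequence.

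By A2), the final label of $\rho_\K(b)$ or $\rho_0(b)$ ranges over a computable
set that is empty or of the form $y_0\pi_b^{\Z}$. The final labels of the twists
range over $\pi_b^{\Z}$, and initial labels are determined by the bar. In each
remaining equation we compare first the growing letters and then the labels. This
leaves a finite system of equations
$$v_0u_1^{t_1}v_1\cdots u_h^{t_h}v_h=1$$
in the free group $\Gamma$. The $u_i$ and $v_i$ are known, and the unknowns, which
may be repeated, are the exponents of the $\pi_b$ and the integers $k_\K,l_\K$.
Over any hyperbolic group, the set of nonnegative solutions of such an equation
is effectively semilinear \cite{L}. Writing integer unknowns as differences, we
see that solvability of the system is decidable.
\end{proof}

We return to topology, and let $f\in\M^I$. A reduced substitution weakly
equivalent to $\chi_f$ has no letter with $\bar c=c$. Indeed, the image of such a
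letter would be a factor of some $\chi_f^k(a)$ equal to its own bar, and would
have a fold in its middle. By Theorem \ref{Tbjv} we may therefore assume that
$\chi=\chi_f$ is reduced and that $f$ is linear on each circle.

The arc components of $X=\invlim f$ will be called {\em leaves}. Every leaf meets
the fiber over $o$ of each coordinate projection, so its closure contains $\oo$.
Thus the closure $X^0$ of the leaf through $\oo$ is the intersection of the
closures of all leaves, and is preserved by homeomorphisms. By sliding in
matchboxes, one can move any point to any other point of its leaf by a
homeomorphism of $X$.

If $\chi$ has a fixed letter, then $X^0$ is a circle. If it has none and $n=1$,
then $X$ is a solenoid. Call $f$ {\em elementary} in these two cases. Otherwise
$f$ is expanding and there are exactly two right end letters. As there are no
folds, every junction of positive level involves both of them, up to the bar.
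Call a circle {\em essential} if its letter lies, up to the bar, below an end
letter. By N1), the image of every circle covers every essential circle. The set
$X^0$ consists of the points all of whose coordinates lie on essential circles.

\begin{lemma}\label{Lbase}
Suppose that $f$ is not elementary, and let $x\ne o$ be a periodic point on an
essential circle. One can compute $f_x\in\M$ such that some homeomorphism
$\invlim f_x\to X$ takes $\oo$ to the periodic point of $\hat f$ over $x$.
\end{lemma}

\begin{proof}
We use return words, as in \cite{DHS}. Replacing $f$ by a power, assume that
$f(x)=x$. A {\em return path} is a subpath of some $f^k(a)$ between consecutive
visits to $x$. There are finitely many, they can be listed, and they cover $X_n$.
None is its own reverse, since there are no folds. Let $X'$ be a wedge with one
circle for each return path up to reversal, and let $\alpha:X'\to X_n$ be the
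natural map. The image of a return path is a concatenation of return paths. So
$f$ lifts to $f_x\in\M$ with $\alpha f_x=f\alpha$.

Let $e,e'$ be the two left end letters. The initial segments of $f(e)$ and
$f(e')$, up to their first visits to $x$, together form a return path. Each
$f^2(a)$ consists of one of these segments, then some return paths, and then one
of these segments reversed. So $f^2$ lifts to a map $\beta:X_n\to X'$, which sends
$o$ to the point where the two segments meet. Then $\alpha\beta=f^2$. Since there
are no folds, $\beta\alpha=f_x^2$. Hence $\alpha$ induces the required
homeomorphism.
\end{proof}

Call a leaf {\em asymptotic} if it contains one of two disjoint rays, each running
out through an end of a leaf, that can be parametrized so that their distance
tends to zero. This is a topological property.

\begin{lemma}\label{Lasym}
If $f$ is not elementary, then $X^0$ contains an asymptotic leaf. There is a
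computable $Q$ such that every asymptotic leaf contains a point of period at most
$Q$ under $\hat f$.
\end{lemma}

\begin{proof}
By N3) there is a computable $m$ such that the images of two words with different
last letters have a common suffix shorter than $m$. A {\em state} is a pair of
words of length $m$ with different last letters. Let $Q$ be the number of states.
Define a map $\Phi$ on states by applying $\chi$, deleting the common suffix, and
keeping the last $m$ letters. This is possible because $\chi$ at least doubles
lengths.

Given two rays as above, direct their leaves accordingly, and consider the
bi-infinite words traced by their $k$th coordinates. For each $k$ these agree from
some point on. If they agreed everywhere for one $k$, then by N3) they would agree
for all $k$, and the rays would meet. Let $\omega_k$ be the state ending at the
last disagreement. Then $\Phi(\omega_{k+1})=\omega_k$, so $(\omega_k)$ is periodic
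with period $q\le Q$. The words of $\omega_k$ sit in the images of those of
$\omega_{k+1}$, at positions determined by $\omega_{k+1}$. So the sequence
determines the two leaves. Hence $\hat f^q$ maps each of them onto itself, and,
being expanding, has a fixed point on each.

For existence, consider the states formed by two legal words whose last letters
have the same image under $\ell$, the first word using only essential circles.
There are such states, because there are more than two letters, only two right
end letters, and every letter occurs far from the start of some supertile. For
these states the deleted suffix is nonempty. If $cc''$ and $c'c''$ are legal, then
$\ell(c)=\ell(c')$, since there are no folds. So $\Phi$ preserves this set of
states and has a periodic orbit in it.

The orbit determines two directed leaves as above, the first lying in $X^0$. The
deleted suffixes give them a common infinite future in every coordinate, so the
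resulting rays approach each other. The two rays are not translates along one
leaf, because the gaps between the points whose $k$th coordinate is $o$ tend to
infinity with $k$. So they are eventually disjoint.
\end{proof}

If $f\in\M^*$ or $f$ is elementary, put $\F(f)=\{\chi_f\}$. Otherwise let $\F(f)$
consist of $\chi_f$ and the substitutions $\chi_{f_x}$, for all points $x\ne o$ of
period at most $Q$ on essential circles. This is a computable finite set.

\begin{theorem}\label{Tmain}
For all $f,g\in\M$, $\invlim f\simeq\invlim g$ if and only if some member of
$\F(f)$ is weakly equivalent to some member of $\F(g)$. There is an algorithm
that decides from $\chi_f$ and $\chi_g$ whether $\invlim f\simeq\invlim g$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{Tbjv} and Lemma \ref{Lbase}. Conversely, let
$h:\invlim f\to\invlim g$ be a homeomorphism. If either map is in $\M^*$, then
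$h(\oo)=\oo$ by Theorem \ref{Tbjv} $ii)$. If either is elementary, we can arrange
that $h(\oo)=\oo$, by sliding along the circle $X^0$ or by homogeneity of the
solenoid. In these cases $\chi_f\sim_w\chi_g$.

Otherwise choose an asymptotic leaf in $X^0$. Its image is an asymptotic leaf in
the corresponding subset of $\invlim g$. By Lemma \ref{Lasym}, each of the two
leaves contains a periodic point that is either $\oo$ or lies over one of the
points used to define $\F$. After sliding, $h$ takes the first point to the
second. Now apply Lemma \ref{Lbase} and Theorem \ref{Tbjv} $i)$. The last
assertion follows from Theorem \ref{Tweak}.
\end{proof}

\section{Applications}
We begin with tilings. Recall that two subshifts are {\em flow equivalent} if
there is an orientation preserving homeomorphism between their suspensions.

\begin{theorem}\label{Ttile}
Given two primitive aperiodic substitutions, one can decide whether their tiling
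spaces are homeomorphic and whether their subshifts are flow equivalent.
\end{theorem}

\begin{proof}
By \cite{DHS}, each subshift is conjugate to that of a computable proper
substitution, that is, one whose images all have the same first letter and all
have the same last letter. By \cite{AP}, its tiling space is $\invlim f$ for the
corresponding orientation preserving $f\in\M^I$. So Theorem \ref{Tmain} decides
homeomorphism.

All the substitutions that arise from $f$ have, once reduced, two strata: the
positively and the negatively oriented letters. The constructions behind Theorem
\ref{Tbjv} $i)$ make orientation preserving homeomorphisms correspond to weak
equivalences that match the positive strata. Slides and solenoid translations
preserve orientation. So Theorem \ref{Tweak}, applied to this matching, decides
flow equivalence.
\end{proof}

A proper substitution is weakly equivalent to its collared version, since the
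collared image of a letter does not depend on its collar. Thus Proposition
\ref{Pex} also disproves Conjecture 2.4 of \cite{BJV}.

Next let $F$ be a diffeomorphism with a zero-dimensional hyperbolic set
$\Lambda_F$ and one-dimensional unstable manifold $W^u(\Lambda_F)$. Suppose that
it is described by rectangles satisfying conditions R1)--R5) of \cite[Section
2]{BJV}, with associated substitution $\chi_F$. Proposition 2.5 of that paper
states that $W^u(\Lambda_F)\simeq\invlim f\setminus\{\oo\}$ whenever
$\chi_f=\chi_F$.

\begin{theorem}\label{Tunst}
For any two such systems, $W^u(\Lambda_F)\simeq W^u(\Lambda_G)$ if and only if
$\chi_F\sim_w\chi_G$, and this can be decided.
\end{theorem}

\begin{proof}
Pass to one-point compactifications and apply Theorem \ref{Tbjv} $i)$ and Theorem
\ref{Tweak}.
\end{proof}

Finally, for aperiodic matrices the infinite diagram in the definition of weak
equivalence can be taken to be periodic. This is the counterpart, for maps that
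may fold or branch, of the rigidity theorem of \cite{BS}.

\begin{corollary}\label{Crigid}
Let $f,g\in\M$ have aperiodic matrices, and suppose that the subshift generated by
$\chi_f$ is infinite. Then $\chi_f\sim_w\chi_g$ if and only if some powers
$\chi=\chi_f^r$ and $\psi=\chi_g^q$ are shift equivalent. That is, there are
substitutions $\rho,\tau$ and $n\ge1$ with $\rho\psi=\chi\rho$,
$\tau\chi=\psi\tau$, $\rho\tau=\chi^n$ and $\tau\rho=\psi^n$. For $f,g\in\M^*$
this condition is therefore equivalent to $\invlim f\simeq\invlim g$.
\end{corollary}

\begin{proof}
Sufficiency is clear. The steps of Lemma \ref{Lred} preserve shift equivalence of
powers. A power of $\chi_f$ has only the strata $H$ and $\bar H$, possibly equal,
and they are thick and not periodic. The arguments of Lemmas \ref{Lmatch} and
\ref{Lslope} for these properties use only N1), so the reduced forms have them
too. Thus there are no fixed letters, and there is one block, which is not free.
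Proposition \ref{Pcert} gives an injective substitution $\rho$ with
$\rho\psi=\chi\rho$, for suitable powers $\chi,\psi$ of the reduced forms. It also
gives $\tau$ with $\rho\tau=\chi^n$. The other two identities follow by cancelling
$\rho$.
\end{proof}

\end{document}
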